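# Interacting bosons under stochastic frequency quenches with finite-rate cooling: an exact steady state

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $N$ trapped bosons with inverse-square interactions, a family that includes the ideal and the hard-core gas. The trap frequency is repeatedly quenched for random durations. Between quenches the gas is cooled at a finite rate, so it never returns to its ground state and the usual renewal equation does not apply. We nevertheless find the nonequilibrium steady state (NESS) exactly, for every $N$, every coupling and any density of quench durations with finite mean. The joint probability density function (JPDF) of the positions is the ground-state JPDF dilated by a common random factor. The law of this factor is independent of $N$ and of the coupling, and we obtain its Mellin transform explicitly. The NESS exists if and only if the cooling exceeds an explicit threshold. At every finite cooling rate above it, the density profile and the order and gap statistics have power-law tails, whose exponent and amplitudes we compute. The drive also limits the short-distance repulsion exponent. The known solution for ideal bosons with instantaneous cooling is recovered as a singular limit.

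## 1 Introduction

Particles that share a fluctuating environment become correlated even if they do not interact. In the solvable examples, beginning with simultaneously reset Brownian particles [1], the stationary positions are conditionally independent and identically distributed (CIID). This makes order, gap and counting statistics computable. Reference [2] reviews the subject, and Ref. [3] extends it to bosons under quantum resetting.

Our starting point is the work of Mesquita, Kulkarni, Majumdar and Sabhapandit [4]. They quench the trap frequency of an ideal Bose gas for an exponentially distributed time and then reset the gas to its ground state. The NESS is a product of Gaussians averaged over a common variance $V$, whose law $h(V)$ has compact support. As a result the density has a Gaussian tail, and the fraction of particles in an interval obeys strict bounds at large $N$. Their solution assumes no interactions, Poissonian quenches and perfect cooling.

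Some of these assumptions have been relaxed elsewhere. The same authors treated a freely expanding, weakly interacting condensate with perfect resetting, in the mean-field Thomas–Fermi approximation [5]. For classical overdamped gases there are exact results with interactions [6, 7], with non-Poissonian resetting [8], and with finite relaxation rates in a switching trap [9]. Incomplete cooling of an oscillating gas raises a different problem, because a quench can *amplify* the excitation left by earlier ones. We know of no earlier solution of this problem, even for the ideal gas.

Here we remove all three assumptions together. Several of our tools are known. The $SU(1,1)$ symmetry of trapped scale-invariant gases and their exact breathing mode are established in Refs. [10–12]; see also Ref. [13]. Random $SU(1,1)$ driving without cooling generically causes exponential heating [14], and Legendre functions diagonalize isotropic random products in this group [15]. Difference equations for Mellin transforms are familiar from exponential functionals of Lévy processes [16]. That random amplification produces power laws is Kesten's mechanism [17, 18]. Our contribution is to reduce the dissipative many-body dynamics exactly to one nonlinear random recursion, and to solve that recursion.

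The main results are the following.

(i) The NESS is an exact mixture of dilated ground states, Eq. (15). Its variance parameter is the one for perfect cooling times an independent factor $W$.

(ii) The NESS exists if and only if $\alpha\Lambda<1$, where $1/\alpha$ is the mean cooling per cycle and $\Lambda$ is an explicit heating exponent.

(iii) The full law of $W$ is given by Eqs. (18) and (22), and its tail by Eq. (23).

(iv) The density decays as $|x|^{-2\kappa-1}$, with $\kappa$ defined by Eq. (13), and the bounds on the counting statistics disappear. At coupling $\lambda$, the probability of a gap smaller than $y$ scales as $y^{\min(2\lambda+1,\,2\kappa+2)}$ whenever the two exponents differ.

Section 2 defines the protocol and derives the NESS. Section 3 treats the observables, and Sec. 4 concludes. All results are analytical.

## 2 Setup and Protocol

We use units $\hbar=m=\omega_1=1$ and consider the Calogero–Sutherland Hamiltonian [19]

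$$
H(\omega)=\frac12\sum_{j=1}^N\left(p_j^2+\omega^2x_j^2\right)+\sum_{i<j}\frac{\lambda(\lambda-1)}{(x_i-x_j)^2},\qquad \lambda\ge0 . \tag{1}
$$

Wave functions are symmetric and behave as $|x_i-x_j|^\lambda$ at contact. The ideal gas is $\lambda=0$ and the hard-core (Tonks–Girardeau) gas is $\lambda=1$. With $X=\sum_jx_j^2$, the ground state of $H(\omega_1)$ and its energy are

$$
\Psi_0\propto\Phi\,e^{-X/2},\qquad \Phi=\prod_{i<j}|x_i-x_j|^\lambda,\qquad E_0=\frac N2+\frac{\lambda N(N-1)}2 . \tag{2}
$$

The function $\Phi$ is homogeneous of degree $E_0-N/2$ and satisfies $H(0)\Phi=0$. Hence

$$
H(\omega)\,[\Phi\, g(X)]=\Phi\left[-2Xg''-2E_0\,g'+\tfrac12\omega^2Xg\right]. \tag{3}
$$

The functions $\Phi g(X)$ thus form a subspace that is invariant for every $\omega$. An orthonormal basis of it is

$$
|n\rangle=(-1)^n\sqrt{n!/(E_0)_n}\;L_n^{(E_0-1)}(X)\,\Psi_0 ,
$$

where $L_n^{(E_0-1)}$ is a Laguerre polynomial and $(E_0)_n$ is a rising factorial. These are the levels of the breathing mode, with $H(\omega_1)|n\rangle=(E_0+2n)|n\rangle$. The annihilation operator of the mode acts as $J|n\rangle=\sqrt n\,|n-1\rangle$.

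The gas starts in $\Psi_0$. The following cycle is repeated, with all durations independent.

1. **Quench.** The gas evolves under $H(\omega_2)$ for a time $\tau$, drawn from any probability density with finite mean. We take $\omega_2>0$ and $f=\omega_1/\omega_2\ne1$.

2. **Hold.** The frequency returns to $\omega_1$, and the gas evolves for a time uniform in $[0,\pi/\omega_1)$. This randomizes the phase of the breathing motion.

3. **Cooling.** For an exponentially distributed time $T$ of rate $r_c$, the breathing mode is damped at rate $\gamma$:

$$
\dot{\hat\varrho}=-i[H(\omega_1),\hat\varrho]+\gamma\left(J\hat\varrho J^\dagger-\tfrac12\{J^\dagger J,\hat\varrho\}\right). \tag{4}
$$

Equation (4) conserves the particle number and the Bose symmetry. The cooling enters only through

$$
\eta=e^{-\gamma T},\quad\text{which has density }\alpha\eta^{\alpha-1}\text{ on }(0,1),\qquad \alpha=r_c/\gamma . \tag{5}
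$$

As in Ref. [4], the observation clock runs only during step 1. For $\alpha=0$ every cycle ends in $\Psi_0$ and the hold has no effect. The model of Ref. [4] is therefore the case $\alpha=0$, $\lambda=0$, with $\tau$ exponential of rate $r$.

### 2.1 Reduction to one random variable

For complex $u,v$ with $|u|^2-|v|^2=1$, put $z=v/u$ and define the coherent state [20]

$$
|z\rangle=(1-|z|^2)^{E_0/2}\sum_{n\ge0}\sqrt{\frac{(E_0)_n}{n!}}\,z^n|n\rangle\;\propto\;\Phi\,e^{-wX/2},\qquad w=\frac{u-v}{u+v}. \tag{6}
$$

The second form follows from the Laguerre generating function. Since $\operatorname{Re}w=|u+v|^{-2}$, the position density in this state is $b^{-N}|\Psi_0(\mathbf x/b)|^2$ with $b=|u+v|$.

Let $c=|u|^2+|v|^2\ge1$, and let $\hat\varrho_c$ be the average of $|z\rangle\langle z|$ over the phase of $z$. This state is diagonal in $n$, with negative binomial populations:

$$
\sum_{n\geq0}\langle n|\hat\varrho_c|n\rangle\,\sigma^n=\left[1+\tfrac12(c-1)(1-\sigma)\right]^{-E_0}. \tag{7}
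$$

Its mean energy is $cE_0$. We now show that a cycle maps $\hat\varrho_c$ to a mixture of states of the same form.

*Quench.* By Eq. (3), the form (6) is preserved, with $\dot w=i(\omega_2^2-w^2)$. The solution is $w=-i\dot Y/Y$ with $\ddot Y=-\omega_2^2Y$. Identifying $Y=u+v$ and $\dot Y=i(u-v)$ gives $u'=Au+\bar Bv$ and $v'=Bu+\bar Av$, where

$$
A=\cos\omega_2\tau+\tfrac i2(f+f^{-1})\sin\omega_2\tau,\qquad B=\tfrac i2(f-f^{-1})\sin\omega_2\tau .
$$

The new value $c'=2|u'|^2-1$ is

$$
c'=cC+\sqrt{c^2-1}\sqrt{C^2-1}\,\cos\varphi,\qquad C=1+\tfrac12(f-f^{-1})^2\sin^2\omega_2\tau . \tag{8}
$$

Because the phase of $z$ is uniform, $\varphi$ is uniform and independent of $c$ and $\tau$.

*Hold.* Under $H(\omega_1)$, $z$ rotates as $e^{-2it}$. The hold therefore produces $\hat\varrho_{c'}$.

*Cooling.* On diagonal states, Eq. (4) is a pure death process in which each quantum survives independently with probability $\eta$. This replaces $1-\sigma$ by $\eta(1-\sigma)$ in Eq. (7). The result is again of the form (7), with parameter

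$$
c_{n+1}=1+\eta_n\,(c_n'-1),\qquad c_0=1, \tag{9}
$$

where $n$ now counts cycles. Equations (8) and (9) are exact, and they contain neither $N$ nor $\lambda$.

At time $s$ into a quench,

$$
Y=u(\cos\omega_2s+if\sin\omega_2s)+v(\cos\omega_2s-if\sin\omega_2s).
$$

The two brackets have the same modulus, so $b^2=|Y|^2$ factorizes:

$$
b^2=b_0^2\,W,\qquad b_0^2=\cos^2\omega_2s+f^2\sin^2\omega_2s,\qquad W=c+\sqrt{c^2-1}\,\cos\varphi'. \tag{10}
$$

Here $\varphi'$ is uniform and independent of $c$ and $s$.

The reduction used only Eq. (3). It therefore also applies to other scale-invariant gases, such as the unitary Fermi gas in an isotropic trap [12].

### 2.2 Existence of the steady state

Let $F=\max(f^2,f^{-2})$. The ratio $c'/c$ lies in $[1/F,F]$, and as $c\to\infty$ it tends to the gain

$$
G=C+\sqrt{C^2-1}\cos\varphi .
$$

We use Laplace's integral for the Legendre function [21],

$$
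P_\nu(c)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\left(c+\sqrt{c^2-1}\cos\varphi\right)^\nu=P_{-1-\nu}(c),
$$

and define

$$
\chi(\nu)=\langle G^\nu\rangle=\langle P_\nu(C)\rangle,\qquad \Lambda=\chi'(0)=\Big\langle\ln\frac{C+1}2\Big\rangle,\qquad D(\nu)=1-\alpha\,\frac{\chi(\nu)-1}{\nu}. \tag{11}
$$

Both $\chi$ and $D$ are entire. With $\zeta=(f-1)^2/(f+1)^2$ we have $(C+1)/2=|1-\zeta e^{2i\omega_2\tau}|^2/(1-\zeta)^2$. For exponential $\tau$, expanding the logarithm gives

$$
\Lambda=\sum_{j\ge1}\frac{8j\,\zeta^j}{q^2+4j^2},\qquad q=r/\omega_2 . \tag{12}
$$

On the real axis $\chi$ is strictly convex and grows exponentially. Thus $D$ is strictly decreasing, tends to $-\infty$, and has $D(0)=1-\alpha\Lambda$. For $0<\alpha\Lambda<1$ it has exactly one real zero $\kappa$, which is positive and simple:

$$
\alpha\,[\chi(\kappa)-1]=\kappa . \tag{13}
$$

We now prove that a NESS exists if and only if $\alpha\Lambda<1$.

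*Regeneration.* Fix $c_*>1$ with $\mathrm{Prob}(C>c_*)=2p>0$. Call cycle $n$ a crossing if $c_{n+1}<c_*<c_n'$. We always have $c'\le Fc$, and $c'\ge C$ whenever $\cos\varphi\ge0$. Hence

$$
\mathrm{Prob}(\text{crossing}\mid c_n=c)\ge p\left(\frac{c_*-1}{Fc}\right)^\alpha . \tag{14}
$$

Since $T$ is memoryless, after a crossing $c_{n+1}$ has the law of $1+\eta(c_*-1)$, independently of the past. Crossings are thus regeneration times. Moreover, on each bounded set of $c$, the transition kernel dominates a positive multiple of this fixed law.

*The case $\alpha\Lambda<1$.* Let $0<\nu<\kappa$. By dominated convergence,

$$
\lim_{c\to\infty}c^{-\nu}\langle c_{n+1}^\nu\mid c_n=c\rangle=\frac{\alpha\chi(\nu)}{\alpha+\nu}<1 .
$$

Therefore $\langle c_{n+1}^\nu\mid c_n\rangle\le(1-\epsilon)c_n^\nu+\text{const}$ for some $\epsilon>0$. By Harris' theorem [22], this drift inequality and the lower bound on the kernel imply that the chain converges geometrically to a unique stationary law, in which $\langle c^\nu\rangle<\infty$.

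Crossings have positive stationary probability, so the number of cycles between them has finite mean. The clock time between them has a density, and it has finite mean by Wald's identity. A regenerative process with these two properties converges in total variation to its time average over one regeneration period [23].

Each $\tau_n$ is independent of the past. In that time average, therefore, $c$ has its stationary law, and $s$ is independent of $c$ with density $\mathrm{Prob}(\tau>s)/\langle\tau\rangle$. Writing $V=b^2/2$, we obtain the NESS

$$
\boxed{\ \mathrm{Prob}(x_1,\dots,x_N)=\int_0^\infty dV\,h(V)\,\frac{|\Psi_0(\mathbf x/\sqrt{2V})|^2}{(2V)^{N/2}},\qquad V=\tfrac12b_0^2\,W\ } \tag{15}
$$

where $h$ is the density of $V$, and $b_0$ and $W$ are independent. For $\lambda=0$ this is a CIID mixture of Gaussians of variance $V$. For $\lambda>0$ it is a mixture of Gaussian $\beta$-ensembles with $\beta=2\lambda$.

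*The case $\alpha\Lambda\ge1$.* Consider $\ln|u|^2=\ln[(c+1)/2]$. Since $|Au|>|Bv|$, the average of $\ln|Au+\bar Bv|^2$ over $\varphi$ is $\ln|Au|^2$. A quench thus raises $\ln|u|^2$ by exactly $\Lambda$ on average. Cooling gives $c_{n+1}+1>\eta_n(c_n'+1)$, and $\langle\ln\eta\rangle=-1/\alpha$. The mean increment per cycle is therefore strictly larger than $\Lambda-1/\alpha\ge0$.

The increment is integrable, being bounded in modulus by $\ln F+|\ln\eta|$. An integrable difference of two identically distributed variables has zero mean, as one sees by truncating both. So no stationary law exists.

The mean number of cycles between crossings must then be infinite, and the renewal theorem shows that the probability of a crossing in cycle $n$ tends to zero. By Eq. (14), $c_n\to\infty$ in probability. By Eq. (7), the population of every level tends to zero, and the gas heats without bound.

From here on we assume $0<\alpha\Lambda<1$.

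### 2.3 Exact distribution of the variance

In the NESS, define $m(\nu)=\langle W^\nu\rangle=\langle P_\nu(c)\rangle$. Then

$$
\int_0^\infty dV\,h(V)\,(2V)^\nu=\langle b_0^{2\nu}\rangle\,m(\nu). \tag{16}
$$

The first factor is an explicit average over $s$, so $m$ determines $h$ by Mellin inversion. We have $m(\nu)=m(-1-\nu)$ and $1/(2c)\le W\le2c$. Together with the moment bound of Sec. 2.2, this shows that $m$ is analytic for $-1-\kappa<\operatorname{Re}\nu<\kappa$.

*A difference equation.* For a smooth function $g$ and $c=1+\eta(c'-1)$, Eq. (5) gives

$$
\Big\langle g(c)+\frac{c-1}{\alpha}\,g'(c)\Big\rangle_\eta=\int_0^1d\eta\,\frac{d}{d\eta}\Big[\eta^\alpha g\big(1+\eta(c'-1)\big)\Big]=g(c'). \tag{17}
$$

We combine this with two properties of Legendre functions [21]. The first is the product formula: the average of $P_\nu(c')$ over $\varphi$ in Eq. (8) equals $P_\nu(c)P_\nu(C)$. Hence $\langle P_\nu(c')\rangle=\chi(\nu)m(\nu)$.

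The second comes from adding the recurrences $(c^2-1)P_\nu'=\nu(cP_\nu-P_{\nu-1})$ and $(c^2-1)P_{\nu-1}'=\nu(P_\nu-cP_{\nu-1})$:

$$
(c-1)\,(P_\nu+P_{\nu-1})'=\nu\,(P_\nu-P_{\nu-1}).
$$

The choice $g=P_\nu+P_{\nu-1}$ therefore closes Eq. (17). For $|\operatorname{Re}\nu|<\kappa$ all stationary averages converge absolutely, and

$$
m(\nu)+m(\nu-1)+\frac\nu\alpha\,[m(\nu)-m(\nu-1)]=\chi(\nu)m(\nu)+\chi(\nu-1)m(\nu-1).
$$

Since $\chi(\nu-1)=\chi(-\nu)$, this is

$$
\boxed{\ D(\nu)\,m(\nu)=D(-\nu)\,m(\nu-1).\ } \tag{18}
$$

In particular, every integer moment of order $n<\kappa$ is a finite product,

$$
\langle W^n\rangle=\prod_{j=1}^n\frac{j+\alpha[\chi(j-1)-1]}{j-\alpha[\chi(j)-1]} . \tag{19}
$$

*Solution.* Finitely many moments do not determine $W$, so we solve Eq. (18) for complex $\nu$. For $t>0$ put

$$
\delta(t)=-\arg D(it)=\arg\Big(t-\alpha\operatorname{Im}\chi(it)+i\alpha\,[1-\operatorname{Re}\chi(it)]\Big). \tag{20}
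$$

As $\ln G$ has a density, $\operatorname{Re}\chi(it)<1$. Thus $D(it)\neq0$ and $0<\delta(t)<\pi$. Since $D(0)>0$, $\delta$ extends to a smooth odd function on the real line. It is $O(1/|t|)$ at infinity and has a bounded derivative. On the imaginary axis, Eq. (18) reads $m(it)=e^{2i\delta(t)}m(it-1)$.

For $-1<\operatorname{Re}\nu<0$, define the analytic function

$$
I(\nu)=-\int_{-\infty}^\infty dt\,\delta(t)\,\big[\,i\cot\pi(\nu-it)+\coth\pi t\,\big]. \tag{21}
$$

By the Sokhotski–Plemelj formula, $I$ extends continuously to both edges of the strip. At $\nu=it$ and $\nu=it-1$ the principal values agree, while the pole contributes $+i\delta(t)$ and $-i\delta(t)$ respectively. Hence $I(it)-I(it-1)=2i\delta(t)$. Also $I(0)=0$.

Next we bound $I$. The bracket in Eq. (21) decays exponentially for $|t|>|\operatorname{Im}\nu|+1$. Elsewhere it is bounded except near two points. The pole at $t=0$ is cancelled by $\delta(0)=0$. The Cauchy singularity near $t=\operatorname{Im}\nu$ contributes $O(1)$, because $\delta$ and $\delta'$ are bounded. Using $\delta=O(1/|t|)$, we get $|I(\nu)|=O(\ln(2+|\operatorname{Im}\nu|))$ throughout the closed strip.

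Now consider $Q=m\,e^{-I}$. It satisfies $Q(it)=Q(it-1)$, so by Morera's theorem it extends to an entire function of period one. In the strip, $|m|\le1$ by Hölder's inequality, since $m(0)=m(-1)=1$. Thus $Q$ grows at most polynomially, and by Liouville's theorem it is a polynomial. A periodic polynomial is constant, so $Q\equiv Q(0)=1$.

Combining $t$ and $-t$ in Eq. (21) gives, for $-1<\operatorname{Re}\nu<0$,

$$
\boxed{\ m(\nu)=\exp\left[-2\sin^2(\pi\nu)\int_0^\infty dt\,\frac{\delta(t)\,\coth\pi t}{\sinh^2\pi t+\sin^2\pi\nu}\right].\ } \tag{22}
$$

Continuity, Eq. (18) and the symmetry $\nu\to-1-\nu$ give $m$ on the rest of its domain. This determines $h$, and hence the JPDF (15), completely.

### 2.4 Tails of the variance

Equation (18) continues $m$ meromorphically up to $\operatorname{Re}\nu<\kappa+1$. On the line $\nu=\kappa+it$,

$$
\operatorname{Re}[\nu D(\nu)]=\alpha\,[\chi(\kappa)-\operatorname{Re}\chi(\kappa+it)]>0\qquad(t\ne0).
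$$

The only singularity on this line is therefore a simple pole, $m(\nu)\simeq R/(\kappa-\nu)$, with $R=-D(-\kappa)m(\kappa-1)/D'(\kappa)>0$.

We use the Wiener–Ikehara theorem [24]. Let $U$ be nondecreasing, and let $\int_0^\infty e^{-\sigma y}dU(y)$ converge for $\operatorname{Re}\sigma>1$. If this transform minus $R/(\sigma-1)$ extends continuously to $\operatorname{Re}\sigma=1$, then $U(y)\simeq Re^y$. Here and below, $\simeq$ means that the ratio tends to one.

Take $U(y)=\langle W^{\kappa+1}\mathbf 1(1<W\le e^y)\rangle$. Near $\operatorname{Re}\sigma=1$, its transform differs from $m(\kappa+1-\sigma)$ by an analytic function, so the theorem applies. Integrating $\mathrm{Prob}(W>y)=\int_{\ln y}^\infty e^{-(\kappa+1)x}dU(x)$ by parts gives

$$
\mathrm{Prob}(W>y)\simeq K\,y^{-\kappa},\qquad K=\frac R\kappa=\frac{D(-\kappa)\,m(\kappa-1)}{\alpha\chi'(\kappa)-1}. \tag{23}
$$

At fixed $c$, the density of $W$ is $1/(\pi\sqrt{2cW-W^2-1})$. Changing variables to $1/W$ shows that

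$$
\mathrm{Prob}(W<1/y)=\langle W^{-1}\mathbf 1(W>y)\rangle\simeq\frac{\kappa K}{\kappa+1}\,y^{-\kappa-1}.
$$

Since $c$ is unbounded, the same density shows that $W$ has support $(0,\infty)$. Finally, $b_0$ is bounded away from $0$ and $\infty$, so

$$
\begin{aligned}
\mathrm{Prob}(b>y)&\simeq K_+\,y^{-2\kappa}\quad(y\to\infty), & K_+&=K\,\langle b_0^{2\kappa}\rangle,\\
\mathrm{Prob}(b<y)&\simeq K_-\,y^{2\kappa+2}\quad(y\to0), & K_-&=\frac{\kappa K}{\kappa+1}\,\langle b_0^{-2\kappa-2}\rangle .
\end{aligned} \tag{24}
$$

As $\alpha\to0$, Eq. (19) gives $\langle c\rangle=m(1)\to1$. Hence $W\to1$, and for exponential $\tau$ we recover the law $h(V)$ of Ref. [4]. The tails approach this limit very slowly. For exponential $\tau$ we have $\chi(\nu)^{1/\nu}\to F$ as $\nu\to\infty$, so Eq. (13) gives only $\kappa\simeq\ln(1/\alpha)/\ln F$.

### 2.5 Two other cooling schemes

*Independent cooling of each atom.* The exponent $\kappa$ is not special to the collective damping (4). Take noninteracting atoms in separate, identically driven traps, and let each lose energy to its own zero-temperature bath at rate $\gamma$. The one-atom covariance matrix $\Sigma$ of $(x,p)$ changes in one cycle as

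$$
\Sigma\to\eta\,OS\Sigma S^{T}O^{T}+\tfrac12(1-\eta)\mathbb 1 .
$$

Here $O$ is a rotation whose angle is uniform modulo $\pi$. The classical quench matrix $S$ has $\det S=1$ and $\operatorname{tr}SS^T=2C$.

For a unit vector $e$, the variable $|S^TO^Te|^2$ has the law of $G$. The law of $\Sigma$ is rotation invariant, so $W=2e^T\Sigma e$ evolves in law as $W\to1-\eta+\eta GW$, with $\eta$, $G$ and $W$ independent. For $\alpha\Lambda<1$, the Kesten–Goldie theorem [17, 18] gives a stationary power-law tail whose exponent solves $\langle(\eta G)^\kappa\rangle=1$. This is again Eq. (13).

*A fixed cooling time.* Return to Eq. (4), and let $T$ be fixed and $\tau$ exponential. Then the attainable values of $c_n$ are bounded if and only if $\gamma T>\ln F$. Sufficiency follows from $c_{n+1}\le1+\eta Fc_n$.

Conversely, suppose $\eta F\ge1$. The cycle with $\omega_2\tau=\pi/2$ and $\varphi=0$ has $c'\ge Fc-(F-1/F)/2$, and so $c_{n+1}\ge c_n+(1-1/F)^2/2$. Arbitrarily long runs of nearly such cycles have positive probability.

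## 3 Observables

We return to the protocol of steps 1–3. Equation (15) says that $x_j=b\,\xi_j$, where $\boldsymbol\xi$ is drawn from $|\Psi_0|^2$ independently of $b$. We denote ground-state quantities by the index $0$.

By Eq. (24), both $y^{2\kappa}\mathrm{Prob}(b>y)$ and $y^{-2\kappa-2}\mathrm{Prob}(b<y)$ are bounded. For any $Z\geq0$ independent of $b$, dominated convergence then gives

$$
\begin{aligned}
\mathrm{Prob}(bZ>y)&\simeq K_+\langle Z^{2\kappa}\rangle\,y^{-2\kappa} && (y\to\infty),\\
\mathrm{Prob}(bZ<y)&\simeq K_-\langle Z^{-2\kappa-2}\rangle\,y^{2\kappa+2} && (y\to0),
\end{aligned} \tag{25}
$$

whenever the moment shown is finite and nonzero.

### 3.1 Average Density Profile

The density normalized to one is $\rho(x)=\langle b^{-1}\rho_0(x/b)\rangle$. The function $k(y)=y\rho_0(y)$ is smooth and decays rapidly together with its derivative. For $x>0$,

$$
x\rho(x)=\langle k(x/b)\rangle=-\int_0^\infty dy\,k'(y)\,\mathrm{Prob}(b>x/y).
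$$

Inserting Eq. (24), using dominated convergence and integrating by parts, we find

$$
\rho(x)\simeq\kappa K_+\,\langle|\xi_1|^{2\kappa}\rangle_0\;|x|^{-2\kappa-1},\qquad|x|\to\infty . \tag{26}
$$

This holds at every $N$, and interactions affect only the amplitude. For the ideal gas, $\langle|\xi_1|^{2\kappa}\rangle_0=\Gamma(\kappa+\frac12)/\sqrt\pi$.

Incomplete cooling also strengthens the correlations. For $\kappa>2$,

$$
\langle x_i^2x_j^2\rangle-\langle x_i^2\rangle\langle x_j^2\rangle=\langle b_0^4\rangle\,m(2)\,\langle\xi_i^2\xi_j^2\rangle_0-\langle b_0^2\rangle^2\,m(1)^2\,\langle\xi_1^2\rangle_0^2, \tag{27}
$$

where Eq. (19) gives

$$
m(1)=\frac1{1-\alpha\langle C-1\rangle},\qquad m(2)=m(1)\,\frac{1+\frac12\alpha\langle C-1\rangle}{1-\frac34\alpha\langle C^2-1\rangle}.
$$

As an example, take exponential $\tau$ with $f=3$ and $q=2$. Then $\langle C-1\rangle=8/9$ and $\langle C^2-1\rangle=496/135$. The correlator (27) diverges at $\alpha=45/124$, and the mean energy diverges at $\alpha=9/8$. The NESS itself survives up to $\alpha=1/\Lambda\approx3.2$.

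### 3.2 Order Statistics

Let $M_k$ be the position of the $k$-th particle from the right. A dilation preserves the order, so $M_k=bM_k^0$ at every $N$. By Eq. (25),

$$
\mathrm{Prob}(M_k>y)\simeq K_+\,\big\langle\max(M_k^0,0)^{2\kappa}\big\rangle_0\;y^{-2\kappa}. \tag{28}
$$

Now let $N\to\infty$ with $k/N$ bounded above by a constant smaller than $1/2$. The left half of the gas follows by symmetry. For $\lambda=0$ put $\theta_k=\operatorname{erfc}^{-1}(2k/N)$. For $\lambda>0$ put $\theta_k=\sqrt{2\lambda N}\,s_k$, where

$$
\frac2\pi\int_{s_k}^1dx\,\sqrt{1-x^2}=\frac kN .
$$

In both cases $M_k^0/\theta_k\to1$ in probability. For $\lambda=0$ this is the standard concentration of Gaussian order statistics. For $\lambda>0$ it follows from the semicircle law and the convergence of the largest particle to its edge [25].

Hence $M_k/\theta_k$ converges in law to $b$, whose density is $y\,h(y^2/2)$. One scaling function therefore describes the bulk and the edge at every coupling. In contrast with perfect cooling, its support is the whole half-line.

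### 3.3 Gap Statistics

The gap $d_k=M_k-M_{k+1}$ equals $b\,d_k^0$. Large gaps obey

$$
\mathrm{Prob}(d_k>y)\simeq K_+\langle(d_k^0)^{2\kappa}\rangle_0\,y^{-2\kappa}.
$$

Small gaps show a competition between the interaction and the drive. The factor $|x_i-x_j|^{2\lambda}$ in $|\Psi_0|^2$ gives $\mathrm{Prob}(d_k^0<y)\simeq g_k\,y^{2\lambda+1}$ as $y\to0$, with a constant $g_k>0$.

If $\lambda<\kappa+\frac12$, then $\langle b^{-2\lambda-1}\rangle=\langle b_0^{-2\lambda-1}\rangle\,m(\lambda-\frac12)$ is finite, and dominated convergence lets us average the ground-state asymptotics over $b$. If $\lambda>\kappa+\frac12$, then $\langle(d_k^0)^{-2\kappa-2}\rangle_0$ is finite, and Eq. (25) applies. Thus, as $y\to0$ at any fixed $N\ge2$,

$$
\mathrm{Prob}(d_k<y)\simeq
\begin{cases}
g_k\,\langle b_0^{-2\lambda-1}\rangle\,m(\lambda-\tfrac12)\;y^{2\lambda+1}, & \lambda<\kappa+\frac12,\\[4pt]
K_-\,\langle(d_k^0)^{-2\kappa-2}\rangle_0\;y^{2\kappa+2}, & \lambda>\kappa+\frac12 .
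\end{cases} \tag{29}
$$

In the first regime, a small gap comes from the close approach of one pair. In the second it comes from a compression of the whole cloud, and stronger repulsion no longer raises the exponent. For hard-core bosons the transition is at $\kappa=1/2$. It requires both interactions and incomplete cooling.

### 3.4 Full Counting Statistics

Let $n_L$ be the fraction of particles in $[-L,L]$. Given $b$, it has the ground-state law for the interval $[-L/b,L/b]$.

For $\lambda=0$, the law of large numbers gives $n_L\to\operatorname{erf}(L/b)$ as $N\to\infty$. By Eq. (24), the limit law satisfies

$$
\mathrm{Prob}(n_L<y)\simeq K_+\left(\frac{\sqrt\pi\,y}{2L}\right)^{2\kappa},\qquad
\mathrm{Prob}(n_L>1-y)\simeq K_-\left(\frac{L^2}{\ln(1/y)}\right)^{\kappa+1} \tag{30}
$$

as $y\to0$.

For $\lambda>0$, set $L=\ell\sqrt{2\lambda N}$. The semicircle law gives $n_L\to\mathcal S(\ell/b)$, where

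$$
\mathcal S(x)=\frac2\pi\left(\arcsin x+x\sqrt{1-x^2}\right)\quad(x\le1),\qquad \mathcal S(x)=1\quad(x>1).
$$

The limit law obeys $\mathrm{Prob}(n_L<y)\simeq K_+[\pi y/(4\ell)]^{2\kappa}$ as $y\to0$. It also has an atom at $n_L=1$ of weight $\mathrm{Prob}(b\le\ell)>0$.

In both cases the support is all of $[0,1]$. The strict bounds found in Ref. [4] for $\alpha=0$ are lost at every $\alpha>0$. With a fixed cooling time, Sec. 2.5 shows that $\gamma T>2|\ln f|$ is the exact condition for the cloud size to remain bounded.

## 4 Conclusion and Outlook

We have solved the stochastic frequency-quench problem with interactions, general quench durations and cooling at a finite rate. The many-body evolution closes on phase-averaged coherent states at every $N$. A Legendre identity turns the remaining nonlinear recursion into a first-order difference equation, which we solved explicitly. The solution gives a sharp heating threshold, power-law tails with exact amplitudes, and a transition in the short-distance repulsion. None of these occurs under perfect cooling.

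The solution relies on scale invariance, linear damping of the breathing mode, and the random hold. Equation (18) also needs exponential cooling times. Without the hold, resonances between successive quenches may shift the threshold. Contact interactions of finite strength couple the breathing mode to other excitations, and it is open how much of the algebraic tail survives in that case.

The one-atom version in Sec. 2.5 suggests a test in optical tweezers with sideband cooling. There, Eq. (13) predicts the tail exponent with no fitting parameter, over the range in which the trap is harmonic.
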